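# One game suffices: a short proof for mixed sure and almost-sure objectives in MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthon, Guha and Raskin bounded the complexity of finding a strategy in a Markov decision process for a Boolean combination of parity objectives, each required surely, almost surely, with positive probability, or on some path. We reprove all their complexity bounds using one two-player game of polynomial size, followed by path searches in a graph. The game's winning condition is the sure objective together with one Büchi condition. We also close both gaps in their table: conjunctions are coNP-complete, and the general problem is Σ₂ᴾ-complete.

## 1. The theorem

A *Markov decision process* (MDP) has a finite set of states and a nonempty finite set of actions at each state. Each state–action pair has a rational distribution on next states. A *strategy* σ maps each finite sequence of states to a rational distribution on the available actions. Its memory is unrestricted. Given an initial state, a *σ-path* is an infinite sequence of states all of whose finite prefixes have positive probability.

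A *parity condition* p assigns a priority in ℕ to each state. A path satisfies p if the largest priority seen infinitely often is even. A strategy σ satisfies

- A(p) if every σ-path satisfies p;
- E(p) if some σ-path satisfies p;
- AS(p) if p holds with probability 1;
- NZ(p) if p holds with positive probability.

A Boolean combination of these atoms is *realizable* if a single strategy satisfies it from the given initial state.

**Theorem 1.** *Deciding realizability has the following complexity.*

- **(a)** *For conjunctions of atoms with no A atom, it is P-complete.*
- **(b)** *For conjunctions with one A atom, it is in NP ∩ coNP and at least as hard as parity games. It takes polynomial time plus the computation of the winning region of one parity game of polynomial size.*
- **(c)** *For arbitrary conjunctions, it is coNP-complete.*
- **(d)** *For arbitrary formulas, it is Σ₂ᴾ-complete.*

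### Previous results

The best bounds I know for this problem are those of Berthon, Guha and Raskin [3, Table 1].

| Case | Bounds in [3] | Here |
|---|---|---|
| (a) | P-complete | the same |
| (b) | parity-hard; in NP ∩ coNP, by polynomially many parity games | the same, by one parity game |
| (c) | coNP-hard; in P^NP | coNP-complete |
| (d) | NP-hard and coNP-hard; in Σ₂ᴾ | Σ₂ᴾ-complete |

Their work extends that of Berthon, Randour and Raskin [4], who treated one A atom with one AS atom and showed that infinite memory can be necessary. The same two-atom problem for stochastic games was studied by Chatterjee and Piterman [8] and by Doyen and Guha [9]. Yamauchi and Tei [15] prove coNP-completeness for stochastic games with a sure and a probabilistic Streett objective. They restrict the controller to pure finite-memory strategies, which gives a different problem.

Berthon's thesis [2] also treats these questions. I have seen only its abstract, so my claims of novelty are relative to the other works cited.

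### What is new

The proof in [3] has some twenty lemmas and introduces three special types of end component. It computes the first type by nested pruning procedures that repeatedly solve Streett games. It proves that the second type must exist by a density and minimality argument.

Theorem 3 below replaces this machinery with one game, in which one player *commits* and the other *challenges* one Streett pair at a time. We define no special types of end component. The components needed to build a strategy are read off a winning strategy in the game, and they appear only in the correctness proof. This reduction, the upper bound in (c), and the lower bound in (d) are the new contributions.

Several ingredients are borrowed, and are proved here in the form needed.

- Growing deadlines with a fallback (Lemma 2) come from [4].
- Letting the controller propose the outcome of a random move, with a Büchi reward when she is overruled, follows [7, 1].
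- Following a witness path until the opponent deviates is familiar from obliging games [6, 13].
- The strategies of Section 4 follow [3].
- The path test is that of Emerson and Lei [11].
- The Σ₂ᴾ-hardness proof extends a reduction of Emerson and Jutla [10].

## 2. Preliminaries

### Graph form

View the MDP as a directed graph on a set V. The states are the *controlled* vertices, and the state–action pairs are the *random* vertices. There is an edge from s to each (s,a), and from (s,a) to each state that it reaches with positive probability. Random vertices get priority 0. Strategies and σ-paths are defined as before, now over sequences of vertices and from any initial vertex.

Our strategies will remember their actions and toss finitely many private rational coins per step. For such a strategy, a *run* is an infinite sequence of vertices and coin outcomes whose prefixes all have positive probability. The atoms A and E then quantify over runs.

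This adds no power. Given such a strategy σ, let σ′(h) be the conditional law of the next action given the state history h, chosen arbitrarily if h has probability 0. By induction, σ and σ′ give every state history the same probability. Every run of σ projects to a σ′-path. Conversely, by König's lemma, every σ′-path is the projection of a run. So σ and σ′ satisfy the same atoms. The same argument works with vertex histories in place of state histories.

### Conditions

Write Inf(π) for the set of vertices that a path π visits infinitely often. A *condition* is a property of subsets of V. A path π satisfies it if Inf(π) does.

A *Streett condition* is given by pairs (Rᵢ,Gᵢ) of subsets of V. A set satisfies it if, for each i, it meets Gᵢ whenever it meets Rᵢ. Streett conditions are conjoined by concatenating their lists of pairs. A parity condition is a Streett condition: for each odd priority c that occurs, pair the vertices of priority c with those of larger priority.

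Let Fair be the Streett condition with a pair ({u},{w}) for every edge u → w leaving a random vertex. **Fair holds almost surely under every strategy**, because each visit to u is followed by w with a fixed positive probability, whatever the past.

If π satisfies Fair, then D = Inf(π) is an *end component*: any two vertices of D are joined by a nonempty path inside D, and all successors of random vertices of D lie in D.

### The path test

One can decide in polynomial time whether a graph has an infinite path from v satisfying a given Streett condition. Repeatedly delete any vertex that lies on no cycle, or that lies in some Rᵢ while its current strongly connected component (SCC) misses Gᵢ.

If π satisfies the condition, no vertex of Inf(π) is ever deleted. At the end, each remaining SCC contains a cycle and satisfies the condition. So the path exists exactly when a surviving vertex is reachable from v in the original graph.

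### Classical facts

We use three textbook facts about non-stochastic turn-based games between Eve and Adam on finite graphs [5, 12, 16].

- **(F1)** If the winner depends only on the set of positions seen infinitely often, then from each position one of the players has a finite-memory winning strategy.
- **(F2)** If Eve's condition is a Streett condition, then Adam wins positionally wherever he wins. In parity games, both players do.
- **(F3)** Büchi games, in which Eve must visit a given set infinitely often, are solvable in polynomial time.

We also use that a finite Markov chain almost surely enters a *bottom* SCC, meaning one with no outgoing edge, and then visits all its nodes infinitely often.

**Lemma 2 (trial).** *From any vertex of an end component D, the controller can play inside D, with a rule for aborting, so that the probability of aborting is at most 1/2 and every run that is never aborted has Inf = D.*

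*Proof.* At controlled vertices, choose uniformly among the successors in D. This gives an irreducible Markov chain on D. Choose L ≥ 1 so that, from any vertex, the next L steps visit all of D with probability at least 2/3.

Divide time into blocks of lengths L, 2L, 3L, …, and abort after the first block that misses a vertex of D. Block j misses a vertex with probability at most (1/3)ʲ, and these bounds sum to 1/2. A run that is never aborted visits all of D in every block. ∎

## 3. The game

Let Φ be any condition and let Ψ be a Streett condition. Put

Θ = Ψ ∧ Fair.

List the pairs of Θ as (R₁,G₁), …, (Rₖ,Gₖ), where (R₁,G₁) = (V,V) is an added trivial pair. Put G₀ = ∅.

The positions of the game are pairs (u,t) with u ∈ V and 0 ≤ t ≤ k. The value t = 0 means that Eve is uncommitted. A round from (u,t) has two steps.

1. Eve *proposes* a successor w of u. If t = 0, she may also *commit*, which changes t to 1.
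2. Adam gives one of three answers.
   - *Accept.* The next position is (w,t).
   - *Challenge*, allowed if t ≠ 0. He chooses i ≥ 1 with u ∈ Rᵢ, and the next position is (w,i).
   - *Overrule*, allowed if u is random. He chooses any successor w′ of u, and the next position is (w′,0).

The round is *marked* if Adam does not accept, or if u ∈ Gₜ. **Eve wins if the sequence of vertices satisfies Φ and infinitely many rounds are marked.**

Informally, by committing Eve claims that the play has entered its final end component. A challenge tests that claim against one pair. An overrule releases her from the claim, but she must still satisfy Φ.

To obtain an ordinary game graph, split each round into moves using auxiliary positions, and put the marks on these. The graph has size polynomial in |V| and k. Eve's condition is Φ together with one Büchi condition.

**Theorem 3.** *A(Φ) ∧ AS(Ψ) is realizable from v if and only if Eve wins from (v,0).*

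### From a strategy to a win in the game

Let σ realize A(Φ) ∧ AS(Ψ). Then Θ holds almost surely, so every history of positive probability extends to a σ-path satisfying Θ.

At the start, and after each overrule, Eve chooses such an extension π of the vertex sequence played so far. She proposes the successive vertices of π. She commits as soon as the rest of π, including the current vertex, lies in Inf(π).

An overrule follows a random edge of positive probability, so the history always has positive probability under σ. Hence Eve's strategy is well defined. The resulting vertex sequence is a σ-path, and so satisfies Φ.

If Adam challenges or overrules infinitely often, there are infinitely many marks. Otherwise the vertex sequence is Eve's last choice of π, she commits, and t stabilizes at some i ≥ 1. Either i = 1, or Adam chose i at a vertex of Rᵢ ∩ Inf(π). In both cases π visits Gᵢ infinitely often, since it satisfies Θ. So again there are infinitely many marks, and Eve wins.

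### From a win in the game to a strategy

By (F1), fix a finite-memory winning strategy for Eve from (v,0). Let H be the finite graph whose nodes are the triples (u, t, memory state) that can occur at the start of a round, with one edge for each answer of Adam. Such a node *lies over* u. Every infinite walk in H is a suffix of a play won by Eve. Therefore:

> (∗) Every infinite walk in H has infinitely many marks and projects to a path satisfying Φ.

**Two sets for each bottom SCC.** Let B be a bottom SCC of H. Delete the overrule edges from B, and choose a bottom SCC K of the remaining graph. Let C and D be the projections of B and K to V, so that D ⊆ C.

Every node has an accept edge. So each of B and K carries an infinite walk that visits all its nodes infinitely often. Thus C and D are Inf sets of paths, and by (∗) **both satisfy Φ**.

We claim that **D satisfies Θ**. Follow accept edges forever from a node of K. The walk stays in K, and by (∗) it reaches t ≠ 0, since G₀ = ∅. Only overrules reset t to 0, and K is strongly connected without them. Hence t ≠ 0 throughout K.

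Now suppose that a node of K lies over a vertex of Rᵢ. Let Adam challenge there with i and then accept forever. This walk stays in K and keeps t = i. By (∗), its projection visits Gᵢ. So D meets Gᵢ, which proves the claim. In particular, D is an end component satisfying Ψ.

**Simulating H in the MDP.** The controller keeps a node of H over the current vertex.

- At a controlled vertex, it follows a uniformly chosen outgoing edge of that node.
- At a random vertex, it waits for chance to choose w′. It then follows an edge chosen uniformly among those leading to nodes over w′. Overruling provides at least one such edge.

The nodes then form a finite Markov chain whose transition graph is exactly H.

**The strategy.** Simulate H from its initial node until a bottom SCC B is entered. With the sets C and D chosen for B, alternate the following two phases.

- *Repair.* Simulate H until all of C has been visited during this phase and the current vertex is in D.
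- *Trial.* Play in D as in Lemma 2. If the trial is aborted, reset the stored node to any node of B over the current vertex. Such a node exists because D ⊆ C.

Every run falls into one of three cases.

1. Some simulation phase lasts forever. Then Φ holds by (∗).
2. Some trial lasts forever. Then Inf = D.
3. Infinitely many repairs are completed. After B is entered the run stays in C, so Inf = C.

Hence Φ holds on every run.

Each simulation phase ends almost surely. Each trial, given the past, is aborted with probability at most 1/2. So case 2 has probability 1, and Ψ holds almost surely. This proves Theorem 3. ∎

## 4. Adding the E and NZ atoms

Let W be the set of vertices from which A(Φ) ∧ AS(Ψ) is realizable. Let αᵢ and βⱼ be finitely many further conditions.

**Proposition 4.** *The formula*

A(Φ) ∧ AS(Ψ) ∧ ⋀ᵢ NZ(αᵢ) ∧ ⋀ⱼ E(βⱼ)

*is realizable from v if and only if v ∈ W and each of the conditions*

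Φ ∧ Θ ∧ αᵢ and Φ ∧ βⱼ

*is satisfied by some infinite path from v inside W.*

*Proof.* Suppose that σ satisfies A(Φ) ∧ AS(Ψ). So does its continuation after any history of positive probability. Hence all σ-paths stay in W. In particular, all successors of a random vertex of W lie in W.

Suppose that σ realizes the whole formula. A σ-path witnessing E(βⱼ) satisfies Φ ∧ βⱼ. The event Φ ∧ Θ ∧ αᵢ has positive probability, so it too contains a σ-path. This proves necessity.

For sufficiency, say that the controller *falls back* when it switches permanently to a strategy realizing A(Φ) ∧ AS(Ψ) from the current vertex. This is possible anywhere in W. We first handle one extra atom at a time, using its path π.

*For E(βⱼ).* Follow π, tossing a fair coin before each step. Fall back on heads, or when chance deviates from π. There is exactly one run that never falls back. It follows π, so it satisfies Φ ∧ βⱼ, and it has probability 0. Thus A(Φ), AS(Ψ) and E(βⱼ) all hold.

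*For NZ(αᵢ).* Follow π until it enters the end component D = Inf(π) ⊆ W, and then start a trial in D. Fall back if chance deviates from π before the trial, or if the trial is aborted. The runs that never fall back have positive total probability. They all have Inf = D, so they satisfy Φ, Ψ and αᵢ. Thus A(Φ), AS(Ψ) and NZ(αᵢ) all hold.

Finally, choose one of these strategies uniformly at random at the start. If there are no extra atoms, fall back at once. The resulting strategy satisfies the whole formula. ∎

## 5. Upper bounds

Given a conjunction, let Φ conjoin the parity conditions of its A atoms, and let Ψ conjoin those of its AS atoms. Both are Streett conditions, and the conjunction is equivalent to a formula of the form in Proposition 4.

For X ⊆ V, let Test(X) be the criterion of Proposition 4 with X in place of W. By the path test, it is decidable in polynomial time. It is also monotone: if it holds for X, it holds for every superset of X. By Theorem 3 and Proposition 4, the whole algorithm is:

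> **Solve the game, put W = {u : Eve wins from (u,0)}, and return Test(W).**

**(a)** With no A atom, the game is a Büchi game. Apply (F3).

**(b)** Here Φ is one parity condition. Add to the position the largest priority m seen since the previous mark. Give each mark priority m + 2, and give everything else priority 1.

With finitely many marks, the largest recurring priority is 1. With infinitely many, it is the original largest recurring priority plus 2. So this is an equivalent parity game of polynomial size.

By (F2), we can guess the winner at each position together with a positional winning strategy, and verify these strategies by the path test. This certifies W exactly, and hence certifies either answer. The problem is in NP ∩ coNP.

**(c)** In general the game is a Streett game. A certificate of non-realizability consists of

- a set X for which Test(X) fails, and
- for each u ∉ X, a positional strategy with which Adam wins from (u,0).

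The path test verifies each strategy in polynomial time. The strategies show that W ⊆ X, so Test(W) fails by monotonicity. Conversely, if Test(W) fails, then (F1) and (F2) give a certificate with X = W. The problem is in coNP.

**(d)** Push negations down to the atoms. Remove them using the complementary parity condition p + 1: negation exchanges A with E, and AS with NZ. For example, ¬AS(p) is NZ(p + 1).

The formula is now monotone in its atoms. It is therefore realizable exactly when some set of its atoms makes it propositionally true and has a realizable conjunction. Guess that set and apply (c). The problem is in Σ₂ᴾ.

## 6. Lower bounds

Any two-player game graph can be encoded as an MDP. Give each vertex of Eve one deterministic action per successor. Give each vertex of Adam a single action, uniform over its successors. A conjunction of A atoms is then realizable exactly when Eve wins the corresponding game. Randomization does not help, since fixing one action in each support only removes paths. This proves the lower bound in **(b)**.

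For **(a)**, encode a monotone circuit in the same way, with edges from each gate to its inputs. Eve owns the OR gates and Adam owns the AND gates. Make the circuit inputs absorbing, with priority 0 if true and 1 if false. By induction on the circuit, AS(p) is realizable from a gate exactly when the gate evaluates to true. Monotone circuit evaluation is P-complete.

For **(c)** and **(d)**, consider a sentence ∃x ∀y F(x,y), where x and y are tuples of Boolean variables and F is in disjunctive normal form with nonempty terms. Deciding such sentences is Σ₂ᴾ-complete [14]. It is coNP-complete when x is empty.

Build an MDP with an initial hub state and one state for each literal. At the hub there is one action for each term T, leading to a uniformly random literal of T. Every literal leads back to the hub. For a literal ℓ, define two parity conditions, in which all unspecified priorities are 0.

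- fin(ℓ) gives ℓ priority 1. It says that ℓ occurs finitely often.
- bal(ℓ) gives ℓ priority 1 and ¬ℓ priority 2. It says that if ℓ occurs infinitely often, then so does ¬ℓ.

Take the formula

⋀ᵢ [ A(fin(xᵢ)) ∨ A(fin(¬xᵢ)) ] ∧ ⋀ⱼ [ A(bal(yⱼ)) ∧ A(bal(¬yⱼ)) ].

By distributivity, it is realizable exactly when, for some assignment a to x, Eve wins the following Streett game. She repeatedly chooses a term, and Adam chooses one of its literals. She must ensure fin(ℓ) for every x-literal ℓ that is false under a, and bal(ℓ) for every y-literal ℓ. By (F1), it suffices to show that Adam wins this game if and only if F(a,b) is false for some b.

Suppose that F(a,b) is false. Adam always chooses a literal that is false under (a,b). Some such literal ℓ occurs infinitely often, and its negation never occurs. This violates fin(ℓ) if ℓ is an x-literal, and bal(ℓ) if it is a y-literal. So Adam wins.

Conversely, suppose that Adam wins. By (F2), he wins by choosing a fixed literal ℓ(T) in each term T. No ℓ(T) is an x-literal true under a, since Eve would then win by repeating T. No two chosen literals are complementary y-literals, since Eve would then win by alternating between their terms. Hence there is a b such that (a,b) falsifies every ℓ(T). Then F(a,b) is false.

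So the formula is realizable exactly when ∃x ∀y F(x,y) holds, which proves Σ₂ᴾ-hardness in (d). When x is empty the formula is a conjunction, which proves coNP-hardness in (c). This completes the proof of Theorem 1. ∎
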